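\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximate transitivity of permutation actions]{Approximate transitivity of the ergodic actions of the group of finite permutations on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the group of finite permutations of $\N$ acts approximately transitively on $A^{\N}$, for every finite set $A$ and every product measure for which the action is ergodic. The associated flow is approximately transitive as well. For $A=\{0,1\}$ this answers a question of Baker, Giordano and Munteanu. Both statements extend to countable $A$ when the marginals are tight, and both can fail when they are not.
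\end{abstract}
\maketitle

\section*{Introduction}

Approximate transitivity (AT) goes back to the 1985 paper \cite{CW1}, where Connes and Woods proved that an injective factor of type III$_0$ is an Araki--Woods (ITPFI) factor exactly when its flow of weights is AT. Through Krieger's theorem \cite{K}, the same property of the associated flow decides whether an ergodic hyperfinite equivalence relation is orbit equivalent to a product odometer. Boundaries of time-dependent random walks are AT \cite{CW2}, but for a given action the property is often hard to establish or to rule out.

Let $A$ be a finite or countable set with at least two elements. Equip $X=A^{\N}$ with a product probability measure $\nu=\otimes_{k\geq1}\nu_k$ such that $\nu_k(a)>0$ for all $k$ and $a$. The group $S_\infty$ of finite permutations of $\N=\{1,2,\dots\}$ acts nonsingularly on $(X,\nu)$ by $(\sigma x)_k=x_{\sigma^{-1}(k)}$. For finite $A$, Aldous and Pitman \cite{AP} showed that this action is ergodic if and only if
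\begin{equation}\label{AP}
\sum_{k\geq1}\nu_k(B)\,\nu_k(A\setminus B)=\infty\qquad\text{whenever }\emptyset\neq B\subsetneq A.
\end{equation}
Its type is studied in \cite{SV,BP,GM,BKV,BV1}.

Baker, Giordano and Munteanu \cite{BGM} considered $A=\{0,1\}$ with $\lambda_k=\nu_k(1)/\nu_k(0)\leq1$. They proved that the action is AT when $(\lambda_k)$ is constant. More generally, they proved that the action and its associated flow are AT if $(\lambda_k)$ has a nonzero limit point, or if it takes values $\lambda^{(n)}$ with multiplicities $L_n$ such that $\sup_nL_n\lambda^{(n)}=\infty$. They left both questions open for general product measures, and singled out the action with $\lambda_k=1/k$. The question on the flow is raised again in \cite{M}, in terms of the fixed point algebra of a torus action.

We view integrable functions as measures and write $\|\cdot\|$ for the total variation ($L^1$) norm. For a group $G$, let $\co(G)$ be the set of finitely supported probability measures on $G$. An element of $\co(G)$ acts on measures by averaging push-forwards. After normalization, the definition of Connes and Woods reads as follows.

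\begin{definition*}\cite{CW1}
A nonsingular action of $G$ on $(Y,m)$ is AT if, for all probability measures $\mu_1,\dots,\mu_n\ll m$ and all $\eps>0$, there are a probability measure $\mu\ll m$ and $P_1,\dots,P_n\in\co(G)$ such that $\|P_j\mu-\mu_j\|\leq\eps$ for every $j$.
\end{definition*}

The sequence $(\nu_k)$ is \emph{tight} if its \emph{escaping mass} $\inf_E\sup_k\nu_k(A\setminus E)$ is zero, the infimum being over finite sets $E\subset A$. The main result, proved in Sections 2 and 3, is the following.

\begin{theorem*}
Suppose that $A$ is finite or, more generally, that $(\nu_k)$ is tight. If the action of $S_\infty$ on $(X,\nu)$ is ergodic, then it is AT, and so is its associated flow.
\end{theorem*}

Since AT actions are ergodic, this settles the finite case completely. In Section 4 we show that the theorem is sharp in two ways. First, an arbitrarily small escaping mass allows an ergodic action for which both conclusions fail. A similar contrast between bounded and unbounded alphabets was found by Giordano and Handelman \cite{GH} for fixed point algebras of involutions. Second, already for $A=\{0,1\}$, the ITPFI factor given by the theorem need not be of bounded type. That example is a $q$-th tensor power for every $q$, so it also disproves a speculation of Berendschot and Vaes \cite[Introduction]{BV2} that such factors are ITPFI$_2$.

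As in \cite{BGM}, we store letters at prescribed coordinates and disperse the unused ones by a random permutation. There the dispersal takes place in a block of equal marginals. Here it uses one random transposition among marginals that are only close in norm, with weights given by the standard size-bias identity. Transpositions with distant coordinates near a limit point of the marginals also appear in \cite[Section 2.3]{BKV}.

\section{Preliminaries}

For $J\subset\N$, put $\nu_J=\otimes_{k\in J}\nu_k$ and let $S_J$ be the group of finite permutations of $J$. We write $\delta_a^j$ for the point mass at $a\in A$ in the coordinate $j$. Each factor of a tensor product sits at its own coordinates, so the order of the factors is immaterial.

For finite $J$, let $h_J(x)=\sum_{k\in J}\log\nu_k(x_k)$. If $\sigma\in S_J$, then $\log\frac{d\nu\circ\sigma}{d\nu}(x)=h_J(\sigma x)-h_J(x)$. The \emph{skew product action} of $S_\infty\times\R$ on $X\times\R$ is therefore given by
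\begin{equation}\label{skew}
(\sigma,s)(x,t)=\big(\sigma x,\ t+s+h_J(x)-h_J(\sigma x)\big),\qquad \sigma\in S_J .
\end{equation}
The same formula defines an action of $S_J\times\R$ on $A^J\times\R$. On $X\times\R$ we use the measure class of $\nu\otimes dt$.

Call a Borel function $\varphi(x,t)$ a \emph{test function} if $|\varphi|\leq1$ and $|\varphi(x,t)-\varphi(x,t')|\leq|t-t'|$. For a finite signed measure $m$ on $A^J\times\R$ or on $X\times\R$, let $\|m\|_*$ be the supremum of $|\int\varphi\,dm|$ over all test functions. The action \eqref{skew} preserves the set of test functions. Hence $\|Pm\|_*\leq\|m\|_*\leq\|m\|$ for every average $P$ of group elements.

For finite $J$ and probability measures $\mu,\mu'$ on $A^J$, define
\[
D(\mu,\mu')=\inf\big\{\|P(\mu\otimes\delta_0)-\mu'\otimes\delta_0\|_*\ :\ P\in\co(S_J\times\R)\big\}.
\]
This quantity is not symmetric in $\mu$ and $\mu'$.

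\begin{lemma}\label{D}
The function $D$ has the following properties.
\begin{enumerate}
\item[(a)] $D(\mu,\mu')\leq\|\mu-\mu'\|$ and $D(\mu,\mu'')\leq D(\mu,\mu')+D(\mu',\mu'')$.
\item[(b)] $D(\mu,\mu')$ is convex in $\mu'$.
\item[(c)] $D(\mu\otimes\theta,\mu'\otimes\theta)\leq D(\mu,\mu')$ if $\theta$ is a probability measure on finitely many other coordinates.
\item[(d)] $D(\delta_w,\delta_{\sigma w})=0$ for $w\in A^J$ and $\sigma\in S_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $P$ to be the identity in the first inequality. In the second, compose two averages and use that they contract $\|\cdot\|_*$. For (b), take the corresponding convex combination of averages. For (c), note that $S_J\times\R$ does not affect the other coordinates, and that integrating a test function against $\theta$ gives a test function. For (d), use the element $(\sigma,h_J(\sigma w)-h_J(w))$.
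\end{proof}

For a nonempty finite set $L\subset\N$ and $c\in A$, put
\[
M_c=\sum_{k\in L}\nu_k(c),\qquad \nu_L^c=\frac1{M_c}\sum_{k\in L}\nu_k(c)\,\delta_c^k\otimes\nu_{L\setminus\{k\}} .
\]

\begin{lemma}\label{bias}
If $C\subset A$ is finite and nonempty and $M=\sum_{c\in C}M_c$, then
\[
\Big\|\sum_{c\in C}\frac{M_c}{M}\,\nu_L^c-\nu_L\Big\|\leq M^{-1/2}.
\]
\end{lemma}

\begin{proof}
The first measure has density $Z/M$ with respect to $\nu_L$, where $Z=\#\{k\in L:x_k\in C\}$. As a sum of independent indicators, $Z$ has mean $M$ and variance at most $M$. Apply the Cauchy--Schwarz inequality to $|Z/M-1|$.
\end{proof}

\begin{lemma}\label{swap}
Let $r\notin L$ and suppose that $\|\nu_k-\nu_r\|\leq\eta$ for all $k\in L$. Then
\[
D(\delta_c^r\otimes\nu_L,\ \nu_r\otimes\nu_L^c)\leq2\eta\qquad\text{for every }c\in A.
\]
\end{lemma}

\begin{proof}
Fix $k\in L$. Let $\sigma$ be the transposition of $r$ and $k$, and let $s=\log(\nu_k(c)/\nu_r(c))$. By \eqref{skew}, the element $(\sigma,s)$ maps $\delta_c^r\otimes\nu_L\otimes\delta_0$ to
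\[
\sum_{e\in A}\nu_k(e)\ \delta_e^r\otimes\delta_c^k\otimes\nu_{L\setminus\{k\}}\otimes\delta_{\log(\nu_k(e)/\nu_r(e))}.
\]
For $u,v>0$ and a test function $\varphi$ we have
\[
|u\,\varphi(x,\log(u/v))-v\,\varphi(x,0)|\leq|u-v|+\min(u,v)\,|\log(u/v)|\leq2|u-v|.
\]
Taking $u=\nu_k(e)$, $v=\nu_r(e)$ and summing over $e$, we obtain
\[
D(\delta_c^r\otimes\nu_L,\ \nu_r\otimes\delta_c^k\otimes\nu_{L\setminus\{k\}})\leq2\eta.
\]
Now average over $k$, using Lemma \ref{D}(b).
\end{proof}

\section{Main Result}

This section treats the action itself. The flow is treated in Section 3.

\begin{theorem}\label{main}
If $(\nu_k)$ is tight, the following are equivalent.
\begin{enumerate}
\item[(i)] The action of $S_\infty$ on $(X,\nu)$ is ergodic.
\item[(ii)] Condition \eqref{AP} holds.
\item[(iii)] The action of $S_\infty$ on $(X,\nu)$ is AT.
\end{enumerate}
\end{theorem}

The new assertion is that (ii) implies (iii). It will follow from four lemmas, for which we need some notation.

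Let $\alpha,\beta$ be probability measures on $A^I$, with $I$ finite. An \emph{$\eps$-reservoir} for $(\alpha,\beta)$ is a probability measure $\theta$ on $A^J$, with $J$ finite and disjoint from $I$, such that
\begin{equation}\label{res}
D(\theta,\nu_J)\leq\eps\qquad\text{and}\qquad D(\alpha\otimes\theta,\ \beta\otimes\nu_J)\leq\eps .
\end{equation}
Thus $\theta$ can be turned into $\nu_J$ in two ways: on its own, or while converting $\alpha$ into $\beta$. We write $\alpha\rightsquigarrow\beta$ if, for every $\eps>0$ and every finite $F\subset\N$, there is an $\eps$-reservoir that avoids $F$, meaning that $J\cap F=\emptyset$.

\begin{lemma}\label{comb}
\begin{enumerate}
\item[(a)] The relation $\rightsquigarrow$ is reflexive and transitive. If $\alpha\rightsquigarrow\beta$, then $\alpha\otimes\gamma\rightsquigarrow\beta\otimes\gamma$ for every probability measure $\gamma$ on finitely many other coordinates.
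\item[(b)] Suppose that $\alpha_i\rightsquigarrow\beta_i$ on $A^I$ for $i=1,\dots,n$. Then, for every $\eps>0$ and every finite $F$, the pairs $(\alpha_i,\beta_i)$ have a common $\eps$-reservoir that avoids $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), choose $(\eps/n)$-reservoirs $\theta_i$ on pairwise disjoint sets $J_i$ avoiding $F$, and put $\theta=\otimes_i\theta_i$. By Lemma \ref{D}(a) and (c), we may replace the factors $\theta_l$ by $\nu_{J_l}$ one at a time and add the errors. Using the first inequality of \eqref{res} for every $l$ gives the first inequality for $\theta$. Using the second one for $l=i$ and the first one for $l\neq i$ gives the second inequality for $(\alpha_i,\beta_i)$.

Transitivity is proved in the same way, with two reservoirs that perform their conversions in succession. Reflexivity follows by taking $J=\emptyset$. The last assertion of (a) follows from Lemma \ref{D}(c).
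\end{proof}

For $a,b\in A$, write $a\sim b$ if $\delta_a^j\rightsquigarrow\delta_b^j$ and $\delta_b^j\rightsquigarrow\delta_a^j$ for every $j\in\N$. This is an equivalence relation, and the word \emph{class} will always refer to it.

\begin{lemma}\label{merge}
Let $B_1,B_2$ be classes. Suppose that for every $\eta>0$ there is a set $K\subset\N$ such that $\|\nu_k-\nu_l\|\leq\eta$ for all $k,l\in K$, and $\sum_{k\in K}\nu_k(B_i)=\infty$ for $i=1,2$. Then $B_1=B_2$.
\end{lemma}

\begin{proof}
Fix $a_i\in B_i$, a coordinate $j$, a finite set $F\ni j$ and $\eps>0$. Take the set $K$ corresponding to $\eta=\eps$. Choose $r\in K\setminus F$, a finite set $L\subset K\setminus(F\cup\{r\})$ and finite sets $C_i\subset B_i$ such that
\[
\sum_{k\in L}\nu_k(C_i)\geq\eps^{-2},\qquad i=1,2.
\]
By Lemma \ref{comb}(b), the pairs $(\delta_{a_i}^r,\delta_c^r)$, with $c\in C_i$ and $i=1,2$, have a common $\eps$-reservoir $\theta'$ on a set $J'$ disjoint from $F\cup L\cup\{r\}$. Put
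\[
J=\{r\}\cup L\cup J',\qquad\theta_i=\delta_{a_i}^r\otimes\nu_L\otimes\theta' .
\]
For $c\in C_i$, the reservoir gives $D(\theta_i,\delta_c^r\otimes\nu_L\otimes\nu_{J'})\leq\eps$. By Lemma \ref{swap},
\[
D(\theta_i,\ \nu_r\otimes\nu_L^c\otimes\nu_{J'})\leq3\eps .
\]
Average over $c\in C_i$ with weights proportional to $M_c$. Lemmas \ref{D} and \ref{bias} yield
\[
D(\theta_i,\nu_J)\leq4\eps,\qquad i=1,2.
\]
Lemma \ref{D}(c) and (d), applied to the transposition of $j$ and $r$, give $D(\delta_{a_1}^j\otimes\theta_2,\delta_{a_2}^j\otimes\theta_1)=0$. Hence
\[
D(\delta_{a_1}^j\otimes\theta_2,\ \delta_{a_2}^j\otimes\nu_J)\leq4\eps .
\]
So $\theta_2$ is a $4\eps$-reservoir for $(\delta_{a_1}^j,\delta_{a_2}^j)$ that avoids $F$. Exchanging the indices $1$ and $2$, we conclude that $a_1\sim a_2$.
\end{proof}

\begin{lemma}\label{one}
If $(\nu_k)$ is tight and satisfies \eqref{AP}, then there is only one class.
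\end{lemma}

\begin{proof}
By tightness, the closure $\mathcal K$ of $\{\nu_k:k\geq1\}$ in $\ell^1(A)$ is compact. Say that a sequence $(u_k)$ in $[0,1]$ \emph{diverges at} $\rho\in\mathcal K$ if
\[
\sum_{k:\ \|\nu_k-\rho\|<\eta}u_k=\infty\qquad\text{for every }\eta>0.
\]
By compactness, every such sequence with $\sum_ku_k=\infty$ diverges at some point of $\mathcal K$. Call a class $B$ \emph{heavy at} $\rho$ if $(\nu_k(B))_k$ diverges at $\rho$. By Lemma \ref{merge}, at most one class is heavy at a given point.

If $B$ is heavy at $\rho$, then every ball around $\rho$ contains $\nu_k$ for infinitely many $k$. Every class of positive $\rho$-measure is then heavy at $\rho$, and therefore $\rho(B)=1$.

Suppose that there are at least two classes. By \eqref{AP}, each class $B$ satisfies $\sum_k\nu_k(B)=\infty$, so $\rho(B)=1$ for some $\rho\in\mathcal K$. Choose a finite set $E$ with $\rho(E)\geq1/2$ for all $\rho\in\mathcal K$. Every class meets $E$, so there are finitely many classes. Using \eqref{AP} again, we find distinct classes $B,B'$ with $\sum_k\nu_k(B)\nu_k(B')=\infty$. At a point where the sequence $(\nu_k(B)\nu_k(B'))_k$ diverges, both classes are heavy. This is a contradiction.
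\end{proof}

For $w\in A^n$, let $\nu^w=\delta_w\otimes\nu_{\{k>n\}}$ be the measure $\nu$ conditioned on the cylinder of $w$.

\begin{lemma}\label{words}
Let $W\subset A^n$ be a finite set such that $w_j\sim w'_j$ for all $w,w'\in W$ and $j\leq n$. For every $\eps>0$ there are a probability measure $\mu\ll\nu$ and $P_w\in\co(S_\infty\times\R)$ such that
\begin{equation}\label{star}
\|P_w(\mu\otimes\delta_0)-\nu^w\otimes\delta_0\|_*\leq\eps,\qquad w\in W.
\end{equation}
In particular, the projections $\bar P_w\in\co(S_\infty)$ satisfy $\|\bar P_w\mu-\nu^w\|\leq\eps$.
\end{lemma}

\begin{proof}
Fix $v\in W$. Changing one coordinate at a time, we get $\delta_v\rightsquigarrow\delta_w$ for all $w\in W$ from Lemma \ref{comb}(a). Let $\theta$ be a common $(\eps/2)$-reservoir for these pairs, defined on $A^J$. Put $\mu=\delta_v\otimes\theta\otimes\nu_{J^*}$, where $J^*$ is the complement of $\{1,\dots,n\}\cup J$. All points of $A$ have positive mass, so $\mu\ll\nu$. The second inequality of \eqref{res} gives \eqref{star}, after integrating test functions against $\nu_{J^*}$. For the last assertion, use test functions that do not depend on $t$.
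\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(iii)$\Rightarrow$(i). If $Y\subset X$ is invariant, then $(P\mu)(Y)=\mu(Y)$ for all $P\in\co(S_\infty)$. If $0<\nu(Y)<1$, no single $\mu$ can therefore approximate both $\nu(\cdot\mid Y)$ and $\nu(\cdot\mid X\setminus Y)$.

(i)$\Rightarrow$(ii). This is the necessary condition of \cite{AP}; we recall the argument. Suppose that the series in \eqref{AP} converges for some $B$. Let $e_k=1$ if $\nu_k(B)\geq1/2$ and $e_k=0$ otherwise. By the Borel--Cantelli lemma, the sum $\sum_k(1_B(x_k)-e_k)$ almost surely has finitely many nonzero terms. It defines an invariant function. This function is not constant, because its first term is nonconstant and independent of the others.

(ii)$\Rightarrow$(iii). Let $\mu_1,\dots,\mu_q\ll\nu$ be probability measures and let $\eps>0$. By martingale convergence, there are $n$ and a finite set $W\subset A^n$ such that each $\mu_j$ is within $\eps$ of a convex combination $\sum_{w\in W}a_{j,w}\nu^w$. By Lemma \ref{one}, Lemma \ref{words} applies to $W$. Then $P_j=\sum_wa_{j,w}\bar P_w$ satisfies $\|P_j\mu-\mu_j\|\leq2\eps$.
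\end{proof}

In particular, on $\{0,1\}^{\N}$ the action is AT if and only if $\sum_k\min(\nu_k(0),\nu_k(1))=\infty$. This includes the case $\lambda_k=1/k$.

\section{Generalizations}

We now extend Theorem \ref{main} to the skew product and the associated flow. Let $\I$ be the $\sigma$-algebra of $S_\infty$-invariant Borel subsets of $X\times\R$. The \emph{associated flow} is the action of $\R$ on $\I$ by translation in $t$. We write $\|m\|_{\I}$ for the norm of the restriction of a measure $m$ to $\I$.

\begin{theorem}\label{flow}
If $(\nu_k)$ is tight, the conditions of Theorem \ref{main} are also equivalent to each of the following.
\begin{enumerate}
\item[(iv)] The skew product action of $S_\infty\times\R$ on $X\times\R$ is AT.
\item[(v)] The associated flow is AT.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iv). Let $m_1,\dots,m_q$ be absolutely continuous probability measures on $X\times\R$ and let $\eps>0$. Choose $n$ and a finite set $W\subset A^n$ such that each $m_j$ is within $\eps$ of a probability measure $\sum_{w\in W}\nu^w\otimes f_{j,w}$, with $f_{j,w}\in L^1_+(\R)$. Choose a smooth, compactly supported probability density $g$ such that $\sum_w\|f_{j,w}*g-f_{j,w}\|\leq\eps$ for all $j$. Approximating the convolutions by finite sums, we see that each $m_j$ is within $3\eps$ of a convex combination of $\R$-translates of the measures $\nu^w\otimes g$, $w\in W$.

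Put $C=\max(1,\|g'\|_1)$. If $|\psi|\leq1$, then $C^{-1}\int\psi(x,t+u)g(u)\,du$ is a test function. Hence $\|m*g\|\leq C\|m\|_*$ for every finite signed measure $m$, the convolution being taken in $t$. Apply Lemmas \ref{one} and \ref{words} with $\eps/C$ in place of $\eps$. Convolution with $g$ commutes with the action \eqref{skew}, so
\[
\|P_w(\mu\otimes g)-\nu^w\otimes g\|\leq\eps,\qquad w\in W.
\]
It follows that each $m_j$ is within $4\eps$ of $P(\mu\otimes g)$ for some $P\in\co(S_\infty\times\R)$.

(iv)$\Rightarrow$(v). Every absolutely continuous probability measure on $\I$ is the restriction of one on $X\times\R$. Restriction decreases norms, and $S_\infty$ acts trivially on $\I$.

(v)$\Rightarrow$(i). An AT flow is ergodic. If $Y\subset X$ is invariant, then $Y\times\R$ belongs to $\I$ and is fixed by the flow.
\end{proof}

Let $\mathcal M_\nu$ be the von Neumann algebra of the orbit equivalence relation of $S_\infty$ on $(X,\nu)$. This relation is hyperfinite, and \eqref{AP} implies that $\nu$ has no atoms. The theorems of Krieger and of Connes and Woods recalled in the introduction now give the following.

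\begin{corollary}\label{itpfi}
If $(\nu_k)$ is tight and the action is ergodic, then it is orbit equivalent to a product odometer, and $\mathcal M_\nu$ is an ITPFI factor.
\end{corollary}

When $A$ has $d$ elements, $\mathcal M_\nu$ is the fixed point algebra of $\bigotimes_k(M_d(\mathbb C),\nu_k)$ under the product action of the diagonal unitary matrices (see \cite{GM}). This fixed point algebra is thus ITPFI whenever it is a factor, which answers the question in \cite{M}.

For identically distributed coordinates, the alphabet can be arbitrary.

\begin{corollary}
For every standard probability space $(Z,\zeta)$, the action of $S_\infty$ on $(Z,\zeta)^{\N}$ is AT.
\end{corollary}

\begin{proof}
Any finite family of densities can be approximated by densities that factor through $\mathcal P^{\N}$, for some finite partition $\mathcal P$ of $Z$ into sets of positive measure. The inclusion of $L^1(\mathcal P^{\N})$ in $L^1(Z^{\N})$ is positive, isometric and equivariant, so Theorem \ref{main} applies.
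\end{proof}

\begin{remark}
Tightness was used only in Lemma \ref{one}. By Lemma \ref{merge}, conditions (i)--(v) therefore also hold whenever a subsequence of $(\nu_k)$ converges in norm to a probability measure of full support. We do not have a criterion for AT that covers all non-tight sequences. Example \ref{ex1} shows that ergodicity is not one.
\end{remark}

\section{Examples}

Both examples use two elementary facts. Let $\I_N$ be the $\sigma$-algebra of Borel subsets of $X\times\R$ that are invariant under the permutations of $\{1,\dots,N\}$. By reverse martingale convergence, every absolutely continuous finite signed measure $m$ satisfies
\begin{equation}\label{rev}
\|m\|_{\I}=\lim_{N\to\infty}\|m\|_{\I_N}.
\end{equation}
Also, since $4^n-2(4+\dots+4^{n-1})\geq4$ for $n\geq1$, integers $d_1,\dots,d_N$ satisfy
\begin{equation}\label{lac}
\max_n|d_n|\leq2\ \text{ and }\ \Big|\sum_{n=1}^N4^nd_n\Big|\leq2\quad\Longrightarrow\quad d_1=\dots=d_N=0 .
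\end{equation}

\begin{example}\label{ex1}
Fix $p\in(0,1/2]$ and let $A=\{0,1,2,\dots\}$. Choose $\kappa>0$ so that $\rho(n)=e^{-\kappa4^n}$, $n\geq1$, is a probability measure on $A\setminus\{0\}$. Put
\[
\nu^\circ_{2n-1}=(1-p)\delta_0+p\,\delta_n,\qquad\nu^\circ_{2n}=\rho,\qquad\nu_k=(1-2^{-k})\nu_k^\circ+2^{-k}\xi_k,
\]
where $\xi_k$ is a probability measure whose support is the complement of the support of $\nu^\circ_k$. The escaping mass of $(\nu_k)$ is $p$. The set
\[
X_0=\{x: x_{2n-1}\in\{0,n\}\text{ and }x_{2n}\neq0\text{ for all }n\}
\]
has positive measure, and $\nu^\circ=\otimes_k\nu_k^\circ$ equals $\nu(\cdot\mid X_0)$. Let $\tau_n(x)=\min(x_{2n-1},1)$. Under $\nu^\circ$ the $\tau_n$ are independent, and each equals $1$ with probability $p$.
\end{example}

\begin{proposition}\label{counter}
In Example \ref{ex1} the action of $S_\infty$ is ergodic, but neither the action nor its associated flow is AT. In particular, $\mathcal M_\nu$ is not ITPFI.
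\end{proposition}

The same obstruction handles the action and the flow.

\begin{lemma}\label{rect}
Let $y,g$ be independent random elements, and suppose that a measurable set of pairs is declared \emph{good}. Let $\tau(y,g)\in\{0,1\}^N$ be a measurable function, and put $\eps=p^2/60$. The following cannot all hold.
\begin{enumerate}
\item[(a)] The pair $(y,g)$ is good with probability at least $1-\eps$, and the law of $\tau(y,g)$ is within $\eps$ of $((1-p)\delta_0+p\delta_1)^{\otimes N}$.
\item[(b)] With probability at least $1-\eps$, the coordinate $\tau_1(y,g)$ agrees with a function of $g$ alone.
\item[(c)] $\sum_n\tau_n(y,g)=\sum_n\tau_n(y,g')$ whenever both pairs are good.
\item[(d)] $\tau(y,g)-\tau(y',g)=\tau(y,g')-\tau(y',g')$ whenever all four pairs are good.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that they all hold. Let $y,y',y''$ and $g,g',g''$ be independent copies of $y$ and $g$. Put
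\[
u_n=\Pb\big(\tau_n(y,g)\neq\tau_n(y',g)\big),\qquad v_n=\Pb\big(\tau_n(y,g)\neq\tau_n(y,g')\big).
\]
By (a),
\[
u_n+v_n\geq\Pb\big(\tau_n(y,g)\neq\tau_n(y',g')\big)\geq2p(1-p)-\eps\geq2p/3 .
\]
Let $F=\{n\leq N:u_n\geq p/3\}$. Then $v_n\geq p/3$ for $n\notin F$. By (b) we have $u_1\leq2\eps$, so $1\notin F$.

We claim that
\begin{equation}\label{F1}
\Pb\big(\tau_n(y,g)\neq\tau_n(y,g')\text{ for some }n\in F\big)\leq27\eps/p .
\end{equation}
On this event, let $n$ be the least such index. Conditionally on $(y,g,g')$, we have $\tau_n(y',g'')\neq\tau_n(y'',g'')$ with probability at least $p/3$. Suppose that this happens and that all nine pairs in $\{y,y',y''\}\times\{g,g',g''\}$ are good. By (d), both $\tau_n(y',g')$ and $\tau_n(y'',g)$ then differ from $\tau_n(y',g)$. Using (d) once more,
\[
\tau_n(y'',g')=\tau_n(y',g')+\tau_n(y'',g)-\tau_n(y',g)\in\{-1,2\},
\]
which is impossible. So one of the nine pairs is not good, an event of probability at most $9\eps$. This proves \eqref{F1}. Condition (d) is symmetric in the two variables, so the same argument gives
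\begin{equation}\label{F2}
\Pb\big(\tau_n(y,g')\neq\tau_n(y',g')\text{ for some }n\notin F\big)\leq27\eps/p .
\end{equation}

Put $\Sigma=\sum_{n\notin F}\tau_n$. By (c), \eqref{F1} and \eqref{F2}, the equalities $\Sigma(y,g)=\Sigma(y,g')=\Sigma(y',g')$ hold with probability at least $1-2\eps-54\eps/p$. On the other hand, $\Sigma(y,g)$ and $\Sigma(y',g')$ are independent. Their law is within $\eps$ of a binomial law with parameter $p$ and at least one trial, whose atoms have mass at most $1-p$. They therefore coincide with probability at most $1-p+\eps$. Hence $p\leq3\eps+54\eps/p$, which is false for $\eps=p^2/60$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
\emph{Ergodicity.} Lemma \ref{merge}, applied to sets of large even integers, shows that all nonzero letters lie in one class. Let $\phi$ be a bounded invariant function. By Lemma \ref{words}, $\int\phi\,d\nu^w=\int\phi\,d\nu^{w'}$ whenever $w,w'\in A^n$ have their zeros at the same places. By martingale convergence, $\phi$ factors through the equivariant map $x\mapsto(\min(x_k,1))_k$. The image of $\nu$ is a product measure on $\{0,1\}^{\N}$ that satisfies \eqref{AP}. By Theorem \ref{main}, $\phi$ is constant.

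For the rest of the proof, let $\eps=p^2/60$ and $\mu_i=\nu^\circ(\cdot\mid\tau_1=i)$ for $i=0,1$. The function
\[
T_N(x)=\#\{k\leq2N:x_k\neq0\}-N
\]
is invariant under permutations of $\{1,\dots,2N\}$, and equals $\sum_{n\leq N}\tau_n$ on $X_0$.

\emph{The action is not AT.} Suppose that $\|P_i\mu-\mu_i\|\leq\eps$ for $i=0,1$. Choose $N$ so that $P_0$ and $P_1$ are supported on permutations of $\{1,\dots,2N\}$. Let $y$ have law $\mu$. Independently, let $g=(i,\sigma)$, where $i=1$ with probability $p$ and $i=0$ otherwise, and $\sigma$ has law $P_i$ given $i$. Call $(y,g)$ good if $\sigma y\in X_0$, and put $\tau(y,g)=(\tau_n(\sigma y))_{n\leq N}$. Conditions (a) and (b) of Lemma \ref{rect} hold by the choice of the $P_i$, and (c) holds by the invariance of $T_N$.

To check (d), suppose that $\sigma y,\sigma y',\sigma'y,\sigma'y'\in X_0$, and that $\tau_n(\sigma y)=1$ and $\tau_n(\sigma y')=0$. For $l=\sigma^{-1}(2n-1)$ we have $y_l=n$ and $y'_l=0$. Since $\sigma'y'\in X_0$, the integer $\sigma'(l)$ is odd. Since $\sigma'y\in X_0$, it equals $2n-1$. Hence $\tau_n(\sigma'y)=1$ and $\tau_n(\sigma'y')=0$. Exchanging the roles of $y,y'$ and of $\sigma,\sigma'$ gives (d). This contradicts Lemma \ref{rect}.

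\emph{The flow is not AT.} The function
\[
t+h_{\{1,\dots,2N\}}(x)-\sum_{k\leq2N,\ x_k\neq0}\log\rho(x_k)
\]
is $\I_{2N}$-measurable. On $X_0\times\R$ it equals $t+\kappa\sum_{n\leq N}4^n\tau_n(x)+T_N(x)\log\frac p{1-p}+C_N$, with $C_N$ a constant. Subtracting the last two terms, we obtain an $\I_{2N}$-measurable function $U_N$ on $X\times\R$. Translation by $s$ adds $s$ to $U_N$, and
\[
U_N(x,t)=t+\kappa\sum_{n\leq N}4^n\tau_n(x)\qquad\text{for }x\in X_0 .
\]
Call $z=(x,t)$ \emph{readable} if there is $\omega\in\{0,1\}^N$ with
\[
T_N(x)=\sum_n\omega_n\qquad\text{and}\qquad U_N(z)-\kappa\sum_n4^n\omega_n\in[0,\kappa].
\]
By \eqref{lac} this $\omega=\omega(z)$ is unique. Put $\omega(z)=0$ at all other points. The set of readable points and the function $\omega$ are $\I_{2N}$-measurable. Every $(x,t)\in X_0\times[0,\kappa]$ is readable, with $\omega_n=\tau_n(x)$.

Let $\ell$ be the uniform probability measure on $[0,\kappa]$, and suppose that the flow is AT. By \eqref{rev}, there are a probability measure $m$ on $X\times\R$, averages $Q_0,Q_1\in\co(\R)$ and an integer $N$ such that
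\[
\|Q_im-\mu_i\otimes\ell\|_{\I_{2N}}\leq\eps,\qquad i=0,1 .
\]
Let $y$ have law $m$. Independently, let $g=(i,s)$, with $i$ as before and $s$ of law $Q_i$ given $i$. Call $(y,g)$ good if the translate of $y$ by $s$ is readable, and let $\tau(y,g)$ be the value of $\omega$ at this translate. Then (a) and (b) hold. So does (c), because translations do not change $T_N$.

For four good pairs, the alternating sum of the four numbers $U_N(y)+s$ vanishes. Hence the vector $d=\tau(y,g)-\tau(y',g)-\tau(y,g')+\tau(y',g')$ satisfies $|\sum_n4^nd_n|\leq2$, and $d=0$ by \eqref{lac}. This is (d), and Lemma \ref{rect} is again contradicted.
\end{proof}

\begin{example}\label{ex2}
Let $A=\{0,1\}$ and $\lambda_n=2^{-4^n}$. Let $L_n$ be the largest multiple of $n!$ not exceeding $1/(n\lambda_n)$, so that $1/(2n)\leq L_n\lambda_n\leq1/n$. Divide $\N$ into consecutive blocks $J_n$ of length $L_n$, and put $\nu_k(1)/\nu_k(0)=\lambda_n$ for $k\in J_n$. Condition \eqref{AP} holds, so $\mathcal M_\nu$ is an ITPFI factor by Corollary \ref{itpfi}.
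\end{example}

An ITPFI factor is \emph{of bounded type} if it is an infinite tensor product of matrix algebras of bounded size. We use three known results.
\begin{itemize}
\item An ergodic action of $S_\infty$ on $\{0,1\}^{\N}$ with $\nu_k(1)\to0$ is of type III (\cite{SV}; see \cite[Section 2.3]{BKV}).
\item A factor of bounded type is ITPFI$_2$, that is, an infinite tensor product of $2\times2$ matrix algebras \cite{GS}.
\item If an ITPFI$_2$ factor with eigenvalue ratios $\lambda'_k\in(0,1]$ is of type III$_0$, then $\sum_{k:\lambda_k'<\eta}\lambda'_k=\infty$ for every $\eta>0$. Indeed, otherwise it is semifinite or its asymptotic ratio set contains a point of $(0,1)$ \cite{AW}.
\end{itemize}

\begin{proposition}
In Example \ref{ex2}, the factor $\mathcal M_\nu$ is of type III$_0$ and is not of bounded type. For every $q\geq2$ there is a factor $\mathcal N$ with $\mathcal M_\nu\cong\mathcal N^{\otimes q}$.
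\end{proposition}

\begin{proof}
Now let $\tau_n(x)$ be the number of ones in $J_n$, and let $X_0=\{x:\tau_n(x)\leq1\text{ for all }n\}$. Since $\nu(\tau_n\geq2)\leq1/(2n^2)$, we have $\nu(X_0)>0$. Under $\nu(\cdot\mid X_0)$, the probability that $\tau_n=1$ is $L_n\lambda_n/(1+L_n\lambda_n)\leq1/2$. Put $\kappa=\log2$ and $m=\nu(\cdot\mid X_0)\otimes\ell$, with $\ell$ uniform on $[0,\kappa]$.

\emph{Step 1.} We show that
\begin{equation}\label{far}
\|Qm-m\|_{\I}\geq1\qquad\text{for every $Q\in\co(\R)$ supported in }\{|s|>\kappa\}.
\end{equation}
The functions $\sum_{n\leq N}\tau_n(x)$ and $t-\kappa\sum_{n\leq N}4^n\tau_n(x)$ are invariant under permutations of $J_1\cup\dots\cup J_N$. So is the set $V_N$ of points $(x,t)$ for which some $\omega\in\{0,1\}^N$ satisfies
\[
\sum_{n\leq N}(\tau_n(x)-\omega_n)=0\qquad\text{and}\qquad t-\kappa\sum_{n\leq N}4^n(\tau_n(x)-\omega_n)\in[0,\kappa].
\]
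Clearly $m(V_N)=1$. Fix $s$ with $|s|>\kappa$. Suppose that $(x,t)\in X_0\times[0,\kappa]$ and $(x,t+s)\in V_N$. Then $d=(\tau_n(x)-\omega_n)_{n\leq N}$ satisfies $|s-\kappa\sum_n4^nd_n|\leq\kappa$. By \eqref{lac}, $d$ is determined by $s$. It is nonzero and has sum zero, so $d_n=1$ for some $n$ determined by $s$. This forces $\tau_n(x)=1$. Thus $(Qm)(V_N)\leq1/2$ for all $N$, and \eqref{far} follows from \eqref{rev}.

By \eqref{far}, the flow is neither trivial nor periodic. As the action is of type III, it is of type III$_0$.

\emph{Step 2.} Suppose that $\mathcal M_\nu$ is of bounded type. Its flow is then conjugate to the associated flow of the tail relation of a product measure $\nu'$ on $\{0,1\}^{\N}$, with ratios $\lambda'_k=\nu'_k(1)/\nu'_k(0)$ as in the third result above. Let $\I'$ be the invariant $\sigma$-algebra of the corresponding skew product. By \eqref{far}, there is an absolutely continuous probability measure $m'$ with $\|Qm'-m'\|_{\I'}\geq1$ for all $Q$ as in \eqref{far}. Replacing $1$ by $1/2$, we may assume that under $m'$ the coordinates beyond some $n$ are independent of all other variables and have law $\nu'_{\{k>n\}}$.

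Let $\eta=1/10$. Choose a finite set $L$ of integers $k>n$ with $\lambda'_k<\eta$ such that $M=\sum_{k\in L}\nu'_k(1)\geq\eta^{-2}$. Let $m'_{k,i}$ be $m'$ conditioned on $x_k=i$. In the skew product, changing $x_k$ from $0$ to $1$ subtracts $\log\lambda'_k$ from $t$. Hence the translate of $m'_{k,0}$ by $\log\lambda'_k$ agrees with $m'_{k,1}$ on $\I'$. Moreover, $\|m'-m'_{k,0}\|\leq2\eta$. For $Q=M^{-1}\sum_{k\in L}\nu'_k(1)\delta_{\log\lambda'_k}$, Lemma \ref{bias} gives
\[
\|Qm'-m'\|_{\I'}\leq2\eta+\Big\|\frac1M\sum_{k\in L}\nu'_k(1)\,m'_{k,1}-m'\Big\|\leq3\eta<\frac12 .
\]
Since $Q$ is supported in $\{|s|>\kappa\}$, this is a contradiction.

\emph{Step 3.} Fix $q\geq2$. Split each $J_n$, $n\geq q$, into $q$ parts of equal size, and give the parts the colours $1,\dots,q$. Let $H$ be the group of colour-preserving finite permutations of $\bigcup_{n\geq q}J_n$. It acts on the set $X'$ of points that vanish on the first $q-1$ blocks. This action is a product of $q$ copies of one ergodic action of $S_\infty$, so the factor of its orbit relation has the form $\mathcal N^{\otimes q}$. By Krieger's theorem it suffices to show that this factor has the same flow as $\mathcal M_\nu$. We may restrict both relations to the set $X_1=X'\cap X_0$, which has positive measure.

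A point of $X_1$ is described by the sequence $\tau=(\tau_n)$ together with two labels for each occupied block: the colour of its $1$, and the position of that $1$ within its part. Almost surely there are infinitely many occupied blocks. Given $\tau$, all labels are independent and uniform. Changing finitely many positions, or permuting finitely many colours among the occupied blocks, stays within an $H$-orbit and has Radon--Nikodym derivative $1$.

Let $\phi\in L^\infty(X_1\times\R)$ be invariant under the skew product of the restricted $H$-relation. By the zero-one laws of Kolmogorov and of Hewitt and Savage, $\phi$ depends only on $(\tau,t)$. If $x,x'\in X_1$ lie in one $S_\infty$-orbit, then changing finitely many labels of $x'$ produces a point in the $H$-orbit of $x$. This changes neither $\tau(x')$ nor the Radon--Nikodym cocycle. Hence $\phi$ is invariant under the skew product of the restricted $S_\infty$-relation. The converse is clear, so the two flows coincide.
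\end{proof}

\begin{thebibliography}{BGM}

\bibitem[AP]{AP} D. Aldous and J. Pitman. On the zero-one law for exchangeable events. \emph{Ann. Probab.} \textbf{7} (1979), 704--723.

\bibitem[AW]{AW} H. Araki and E. J. Woods. A classification of factors. \emph{Publ. Res. Inst. Math. Sci. Ser. A} \textbf{4} (1968), 51--130.

\bibitem[BGM]{BGM} B. M. Baker, T. Giordano and R. B. Munteanu. Approximate transitivity of the ergodic action of the group of finite permutations of $\N$ on $\{0,1\}^{\N}$. arXiv:1707.00927.

\bibitem[BP]{BP} B. M. Baker and R. T. Powers. Product states on the gauge invariant and rotationally invariant CAR algebras. \emph{J. Operator Theory} \textbf{10} (1983), 365--393.

\bibitem[BV1]{BV1} T. Berendschot and S. Vaes. Nonsingular Bernoulli actions of arbitrary Krieger type. arXiv:2005.06309.

\bibitem[BV2]{BV2} T. Berendschot and S. Vaes. Bernoulli actions of type III$_0$ with prescribed associated flow. arXiv:2106.02471.

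\bibitem[BKV]{BKV} M. Bj\"orklund, Z. Kosloff and S. Vaes. Ergodicity and type of nonsingular Bernoulli actions. arXiv:1901.05723.

\bibitem[CW1]{CW1} A. Connes and E. J. Woods. Approximately transitive flows and ITPFI factors. \emph{Ergod. Th. Dynam. Sys.} \textbf{5} (1985), 203--236.

\bibitem[CW2]{CW2} A. Connes and E. J. Woods. Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks. \emph{Pacific J. Math.} \textbf{137} (1989), 225--243.

\bibitem[GH]{GH} T. Giordano and D. Handelman. Matrix-valued random walks and variations on property AT. \emph{M\"unster J. Math.} \textbf{1} (2008), 15--72.

\bibitem[GM]{GM} T. Giordano and R. B. Munteanu. Von Neumann algebras arising as fixed point algebras under xerox type actions. \emph{J. Operator Theory} \textbf{72} (2014), 343--369.

\bibitem[GS]{GS} T. Giordano and G. Skandalis. On infinite tensor products of factors of type I$_2$. \emph{Ergod. Th. Dynam. Sys.} \textbf{5} (1985), 565--586.

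\bibitem[K]{K} W. Krieger. On ergodic flows and the isomorphism of factors. \emph{Math. Ann.} \textbf{223} (1976), 19--70.

\bibitem[M]{M} R. B. Munteanu. The flow of weights of some factors arising as fixed point algebras. arXiv:1811.10846.

\bibitem[SV]{SV} \c S. Str\u atil\u a and D. Voiculescu. On a class of KMS states for the unitary group $U(\infty)$. \emph{Math. Ann.} \textbf{235} (1978), 87--110.

\end{thebibliography}
\end{document}
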